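\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\In}{\operatorname{In}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{\bf Inertia of Loewner Matrices: General Functions, Complex Nodes and Complex Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhatia, Friedland and Jain (Indiana Univ. Math. J., 65 (2016) 1251--1261) found the inertia of the Loewner matrix $L_r$ of $t^r$ at positive nodes $p_1<\cdots<p_n$. We extend their theorem in three directions. We characterise all $C^1$ functions whose Loewner matrices of orders up to $n$ are nonsingular, and read off the inertia from their Taylor coefficients. We show that the formula for $t^r$ holds at complex nodes in a sector, and find the largest such sector in the right half-plane. Finally, we show that $\det L_z$ has no nonreal zero with $|\im z|<2\pi/\log(p_n/p_1)$, and that $2\pi$ is the best constant.
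\end{abstract}

\section{Introduction}

Let $I$ be an open interval and $f:I\to\mathbb R$ a $C^1$ function. Write $f[x,y]=(f(x)-f(y))/(x-y)$, with $f[x,x]=f'(x)$. The {\it Loewner matrix} of $f$ at the points $p_1<\cdots<p_n$ of $I$ is
\[
L_f(p_1,\ldots,p_n)=\big[f[p_i,p_j]\big]_{i,j=1}^n .
\]
For $f(t)=t^r$ on $(0,\infty)$ it is denoted by $L_r$. The {\it inertia} $\In A$ of a Hermitian matrix $A$ lists the numbers of its positive, zero and negative eigenvalues.

Loewner \cite{lo} showed that $L_r$ is positive definite for $0<r<1$. The ranges $1<r<2$ and $2<r<3$ were treated in \cite{bh} and \cite{bs}, and a conjecture made in \cite{bh} about all $r$ was proved by Bhatia, Friedland and Jain \cite{bfj}. Their theorem can be put as follows. For $r>0$ the nonzero eigenvalues of $L_r$ are simple, and $L_r$ has the inertia of the diagonal matrix with entries
\begin{equation}\label{bfj}
r\prod_{j=1}^{k-1}(j^2-r^2),\qquad k=1,\ldots,n.
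\end{equation}
Here the function is a power, the nodes are positive, and the exponent is real. We ask how far each of these assumptions can be relaxed.

We begin with the function. Put $a_j=f^{(j)}/j!$ and, when these derivatives exist,
\[
M_k=[a_{i+j-1}]_{i,j=1}^k,\qquad H_k=\det M_k .
\]
The pivots $h_k=H_k/H_{k-1}$ of these Hankel matrices are $h_1=a_1$ and
\begin{equation}\label{pivot}
h_k=a_{2k-1}-b_k^TM_{k-1}^{-1}b_k,\qquad b_k=(a_k,\ldots,a_{2k-2})^T .
\end{equation}
If $f^{(2n-3)}$ is locally Lipschitz and $H_{n-1}$ has no zeros, then $b_n^TM_{n-1}^{-1}b_n$ is a locally bounded function. So (\ref{pivot}) defines $h_n$ as a distribution.

\begin{theorem}\label{A}
Let $f$ be a real $C^1$ function on $I$, and let $n\ge2$. The following are equivalent.
\begin{itemize}
\item[{\rm (i)}] All Loewner matrices of $f$ of order at most $n$ are nonsingular.
\item[{\rm (ii)}] Every point of $I$ has a neighbourhood on which {\rm (i)} holds.
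\item[{\rm (iii)}] The matrix $\big[f[p_i,q_j]\big]$ is nonsingular for all $k\le n$ and all points $p_1<\cdots<p_k$ and $q_1<\cdots<q_k$ of $I$.
\item[{\rm (iv)}] The function $f$ is $C^{2n-3}$, the derivative $f^{(2n-3)}$ is locally Lipschitz, $H_1,\ldots,H_{n-1}$ have no zeros, and one of $\pm h_n$ is a positive measure whose support is all of $I$.
\end{itemize}
Suppose these conditions hold, and let $\sigma_k$ be the sign of $h_k$. Then
\[
\In L_f(p_1,\ldots,p_n)=\In\operatorname{diag}(\sigma_1,\ldots,\sigma_n)
\]
for all nodes. Further, let $\lambda_1,\ldots,\lambda_N$ be the eigenvalues of a Loewner matrix of $f$ of order $N\ge n$, arranged by decreasing modulus, and put $\lambda_{N+1}=0$. Then $\sigma_k\lambda_k>|\lambda_{k+1}|$ for $1\le k\le n$.
\end{theorem}

When $f$ is $C^{2n-1}$, the last requirement in (iv) says that $H_n$ neither changes sign nor vanishes on a subinterval. For $t^r$ the pivots are positive multiples of the numbers (\ref{bfj}), and the theorem of \cite{bfj} follows. Here is another application.

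\begin{corollary}\label{prod}
Let $f(t)=\prod_{i=1}^s(t+c_i)^{r_i}$ on $(0,\infty)$, where $c_i\ge0$. Suppose that $r_1>n-1$, and that every other $r_i$ is a positive integer or exceeds $n-1$. Then every $n\times n$ Loewner matrix of $f$ has simple eigenvalues and inertia $(\lceil n/2\rceil,0,\lfloor n/2\rfloor)$.
\end{corollary}

Next we move the nodes into a sector $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$. The Hermitian counterpart of $L_r$ is then the {\it Pick matrix}
\begin{equation}\label{pick}
\left[\frac{z_i^r-\bar z_j^{\,r}}{z_i-\bar z_j}\right]_{i,j=1}^n .
\end{equation}
Powers have their principal values, and the entry is $rz_i^{r-1}$ if $z_i=\bar z_j$.

\begin{theorem}\label{B}
Let $r>0$, and put
\[
\theta=\frac{\pi}{\max(2,\,r-n+1)}\ \mbox{ if $n$ is odd},\qquad
\theta=\frac{2\pi}{\max(4,\,r-n+2)}\ \mbox{ if $n$ is even}.
\]
\begin{itemize}
\item[{\rm (i)}] For all distinct $z_1,\ldots,z_n\in\Sigma_\theta$ the matrix {\rm (\ref{pick})} has the inertia of $L_r$.
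\item[{\rm (ii)}] If $n$ is odd and $r\ge n+1$, or $n$ is even and $r\ge n+2$, then {\rm (i)} is false for every larger angle.
\end{itemize}
\end{theorem}

Thus for every $n$ and $r$ this $\theta$ is the largest angle not exceeding $\pi/2$ for which (i) holds.

The first question at the end of \cite{bfj} asks about the complex zeros of $z\mapsto\det L_z$. We show that the description of the real zeros given there remains valid in a strip.

\begin{theorem}\label{C}
Let $n\ge2$ and $0<p_1<\cdots<p_n$, and let $z$ be a complex number with
\[
|\im z|<\frac{2\pi}{\log(p_n/p_1)} .
\]
Then $L_z$ is singular if and only if $z\in\{0,\pm1,\ldots,\pm(n-1)\}$. For no $n$ can $2\pi$ be replaced by a larger constant.
\end{theorem}

The closest predecessor of Theorem \ref{A} is the theory of matrix monotone functions of order $n$, due to Loewner \cite{lo}, Dobsch \cite{dob} and Donoghue \cite{don}. It covers, in its semidefinite form, the case where all $\sigma_k$ are positive, and it provides the model for the smoothness in (iv). Hein\"avaara \cite{he} gave a short proof of the local criterion in that case by writing $L_f$ as an integral of congruences of $M_n(t)$. Such averaging arguments use the convexity of the positive cone, and do not apply to other inertias. Up to normalisation, the $h_k$ are the higher Schwarzian derivatives of Kozlovski and Sands \cite{ks}.

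For arbitrary signs, the standard test for (iii) requires the determinants $\det\big[\partial_x^i\partial_y^jf[x,y]\big]$ to be nonzero on the whole square $I\times I$; see \cite[Chapter 2]{ka}. Denisov and Yattselev \cite{dy} recently verified this for Pick functions and for P\'olya frequency series. By Theorem \ref{A} it is enough to look at the diagonal $x=y$. Other work following \cite{bfj} concerns real powers at positive nodes. It includes the inertia of Kraus matrices \cite{st} and of Kwong matrices \cite{bj}, and a new derivation of $\In L_r$ using confluent determinants \cite{dlh}.

Section 2 contains the proofs, in the order of the statements.

\section{Proofs and Remarks}

We write $f[x_0,\ldots,x_m]$ for the divided difference of order $m$. If $f$ is $C^{m-1}$, its divided differences of all orders extend continuously to tuples in which no point occurs more than $m$ times. For $Z=(z_1,\ldots,z_N)$ let $\Delta(Z)=\prod_{i<j}(z_j-z_i)$. Given functions $\phi_1,\ldots,\phi_N$, put
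\begin{equation}\label{V}
V(Z)=\det\big[\phi_j[z_1,\ldots,z_i]\big]=\frac{\det[\phi_j(z_i)]}{\Delta(Z)},
\end{equation}
the last expression being valid for distinct points. This is symmetric in the $z_i$. It is zero exactly when a nontrivial combination of the $\phi_j$ vanishes on $Z$, counting multiplicities.

For $k$-tuples $u$ and $v$ put
\begin{equation}\label{D}
D_k(u,v)=\det\big[f[u_1,\ldots,u_i,v_1,\ldots,v_j]\big]_{i,j=1}^k=\frac{\det\big[f[u_i,v_j]\big]}{\Delta(u)\Delta(v)} .
\end{equation}
So $\det L_f(p)=\Delta(p)^2D_k(p,p)$ and $H_k(t)=D_k(t,\ldots,t)$. It is classical that
\begin{equation}\label{DV}
D_k=(-1)^{k(k-1)/2}\,V\quad\mbox{for the functions}\quad 1,x,\ldots,x^{k-1},f,xf,\ldots,x^{k-1}f .
\end{equation}
Indeed, for $Z=(u,v)$ the first matrix in (\ref{V}) is block triangular, and $V=\det\big[(x^{j-1}f)[u,v_1,\ldots,v_i]\big]$. Replacing $x^{j-1}$ by the monic polynomial $\prod_{l>k-j+1}(x-u_l)$ turns the entries into $f[u_1,\ldots,u_{k-j+1},v_1,\ldots,v_i]$. This gives (\ref{DV}). In particular $D_k$ is symmetric in all its $2k$ arguments. These formulas hold for complex functions and nodes as well.

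The proof of Theorem \ref{A} rests on the following identity.

\begin{proposition}\label{three}
Let $Y$ be a tuple of $2k-2$ points, and let $X$ be obtained from it by deleting any one entry. Then
\begin{align}
(c-a)D_{k-1}(X,b)D_k(Y,a,c)={}&(b-a)D_{k-1}(X,c)D_k(Y,a,b)\notag\\
&+(c-b)D_{k-1}(X,a)D_k(Y,b,c).\label{key}
\end{align}
For $k=1$ the factors $D_{k-1}$ are to be read as $1$.
\end{proposition}

\begin{proof}
The case $k=1$ is clear. Let $k\ge2$. By continuity we may assume that all points are distinct. Put $\omega(x)=\prod_{y\in Y}(x-y)$ and $F(x)=\omega(x)D_{k-1}(X,x)$. By (\ref{V}) and (\ref{DV}), $F$ is a linear polynomial times a combination of the functions $x^j$ and $x^jf$ with $j\le k-2$. Hence it is a combination of the $2k$ functions in (\ref{DV}). The matrix of values of these functions and $F$ at the points $Y,a,b,c$ is therefore singular. Expand its determinant along the column of $F$, which vanishes on $Y$, and divide by $\Delta(Y)\omega(a)\omega(b)\omega(c)$.
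\end{proof}

We say that $f$ has property $S_n$ on an interval if there are signs $\eps_1,\ldots,\eps_n$ such that $E_k=\eps_kD_k$ is positive at all tuples of {\it distinct} points of that interval, for $1\le k\le n$. Put $\eps_0=1$. Note that (\ref{key}) remains true with $E$ in place of $D$. The next proof follows the pattern of Fekete's criterion for total positivity.

\begin{proposition}\label{local}
If $f$ has property $S_n$ near each point of $I$, then it has this property on $I$. In particular, if $f$ is $C^{2n-1}$ and $\eps_kH_k>0$ on $I$ for $k\le n$, then $f$ has property $S_n$ with these signs.
\end{proposition}

\begin{proof}
The signs are locally constant, hence constant. We use induction on $k$. Any $2k$ distinct points lie in a finite grid so fine that $E_k>0$ at every $2k$ consecutive grid points. Let $Z=(Y,a,c)$ consist of $2k$ grid points, the least being $a$ and the greatest $c$. If $Z$ omits a grid point $b\in(a,c)$, then $(Y,a,b)$ and $(Y,b,c)$ have fewer grid points in their convex hulls than $Z$ has. Induction on this number and (\ref{key}) give $E_k(Z)>0$. The last assertion follows because $D_k$ is then continuous, and equals $H_k$ on the diagonal.
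\end{proof}

\begin{proposition}\label{rolle}
Condition {\rm (i)} of Theorem \ref{A} implies $S_n$.
\end{proposition}

\begin{proof}
Let $\Pi_k$ be the set of tuples $x_1\le x_2<x_3\le x_4<\cdots<x_{2k-1}\le x_{2k}$ in $I$. It is convex and $D_k$ is continuous on it. So it suffices to show that $D_k$ has no zero in $\Pi_k$ for $k\le n$. For $k=1$ this is the mean value theorem.

Let $k\ge2$, assume the claim for $k-1$, and suppose $D_k(Z)=0$ with $Z\in\Pi_k$. Suppose $a=x_{2j-1}<c=x_{2j}$ for some $j$, and write $Z=(Y,a,c)$. Form $X$ by deleting from $Y$ the entry $x_{2j+1}$ if $j<k$, and $x_{2k-2}$ if $j=k$. For $t\in[a,c]$ the increasing arrangement of $(X,t)$ lies in $\Pi_{k-1}$. Hence
\[
K(s,t)=\frac{D_k(Y,s,t)}{D_{k-1}(X,s)D_{k-1}(X,t)}
\]
is continuous on $[a,c]^2$. By (\ref{key}), the function $g(t)=(t-a)K(a,t)$ satisfies $g(t)-g(s)=(t-s)K(s,t)$. So $g'(t)=K(t,t)$. Since $g(a)=g(c)=0$, Rolle's theorem gives $t\in(a,c)$ with $D_k(Y,t,t)=0$. This is a zero in $\Pi_k$ with one more equal pair. After at most $k$ steps we obtain a singular Loewner matrix of order $k$, contrary to (i).
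\end{proof}

\begin{proposition}\label{strict}
Let $f$ be $C^{m-1}$ and have property $S_n$. Let $k\le n$, and let $Z$ be a $2k$-tuple in which no point occurs more than $m$ times. Then $E_k(Z)>0$, except possibly when $k=n$ and $Z$ is constant.
\end{proposition}

\begin{proof}
We consider only tuples with multiplicities at most $m$. On these $E_k\ge0$ by continuity, and $E_1>0$ on nonconstant pairs. Let $2\le k\le n$, and assume $E_{k-1}>0$ on nonconstant tuples. We show that $E_{k-1}>0$ on constant tuples and $E_k>0$ on nonconstant ones.

A nonconstant $2k$-tuple with a repeated entry $a$ can be written as $Z=(Y,a,c)$, where $Y=(X,a)$ and $c\ne a$. Choose $b\notin Z$ between $a$ and $c$. By (\ref{key}),
\begin{equation}\label{ineq}
|c-a|\,E_{k-1}(X,b)E_k(Z)\ge|c-b|\,E_{k-1}(Y)E_k(Y,b,c).
\end{equation}
The tuple $(Y,b,c)$ has one more distinct entry than $Z$. If $Z$ has at least three distinct entries, then $Y$ is nonconstant. Downward induction on the number of distinct entries shows that $E_k(Z)>0$ for all such $Z$.

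Now take $a<b<c<y$, $X=(b,\ldots,b)$ and $Y=(X,y)$ in (\ref{key}), written for $E$. The right side is positive, so $E_{k-1}(b,\ldots,b)>0$. With this, (\ref{ineq}) also covers tuples $Z$ with exactly two distinct entries.
\end{proof}

\begin{proposition}\label{smooth}
If a $C^1$ function $f$ has property $S_n$, $n\ge2$, then $f$ is $C^{2n-3}$ and $f^{(2n-3)}$ is locally Lipschitz.
\end{proposition}

\begin{proof}
If the divided differences of order $m$ at distinct points are locally bounded, then so is the distribution $f^{(m)}$, which is a limit of difference quotients. Then $f$ is $C^{m-1}$ and $f^{(m-1)}$ is locally Lipschitz. So we assume local boundedness for all orders up to $m$, where $1\le m\le2n-3$, and prove it for order $m+1$.

Fix $t\in I$ and a tuple $Z$ of $2n-m-2\ge1$ distinct points of $I\setminus\{t\}$. Let $W$ consist of $m+2$ distinct points close to $t$. Write $m+2=\alpha+\beta$ with $1\le\alpha,\beta\le n$. Arrange $(W,Z)$ into two $n$-tuples $u,v$ so that $W=(u_1,\ldots,u_\alpha,v_1,\ldots,v_\beta)$. In the matrix $\big[f[u_i,v_j]\big]$ take successive divided differences of the first $\alpha$ rows and of the first $\beta$ columns. The $(\alpha,\beta)$ entry becomes $f[W]$. Every other entry involves at most $m+1$ points of $W$, and stays bounded as $W$ approaches $t$. Applying (\ref{D}) to this matrix and to the minor of its $(\alpha,\beta)$ entry, we get
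\[
D_n(W,Z)=\frac{(-1)^mD_{n-1}(W',Z)}{\prod_{i>\alpha}(u_i-u_\alpha)\prod_{j>\beta}(v_j-v_\beta)}\,f[W]+O(1),
\]
where $W'$ is $W$ without $u_\alpha$ and $v_\beta$. Since $W'$ has $m$ entries and $f$ is $C^{m-1}$, the coefficient of $f[W]$ tends to
\[
(-1)^mD_{n-1}(t,\ldots,t,Z)\Big/\prod_{z\in Z}(z-t).
\]
By Proposition \ref{strict} this limit is nonzero, and its sign is reversed if one point of $Z$ is moved to the other side of $t$. The sign of $D_n(W,Z)$ is $\eps_n$ for both choices of $Z$. Hence $f[W]$ is bounded above and below near $t$.
\end{proof}

We still have to compare $D_n$ with the distribution $h_n$. As $h_n$ is not linear in $f$, mollification has to be followed by a correction.

\begin{proposition}\label{dist}
Let $n\ge2$, let $f$ be $C^{2n-3}$ with $f^{(2n-3)}$ locally Lipschitz, and suppose $\eps_kH_k>0$ for $k<n$. Let $\sigma=\pm1$. Then $\sigma h_n\ge0$ if and only if each point has a neighbourhood on which $\sigma\eps_{n-1}D_n\ge0$ at distinct points.
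\end{proposition}

\begin{proof}
Take $u_i=t-i\delta$ and $v_j=t+(j-1)\delta$ in the first matrix in (\ref{D}), with $k=n$. As a function of $t$, its $(i,j)$ entry is an average of translates of $a_{i+j-1}$ by amounts $O(\delta)$. As $\delta\to0$ it converges to $a_{i+j-1}$. The convergence is locally uniform if $i,j<n$, in $L^2_{\rm loc}$ if just one of $i,j$ is $n$, and in the sense of distributions if $i=j=n$. So the Schur complement $D_n/D_{n-1}$ of the leading block converges to $h_n$ as a distribution. This proves the ``if'' part.

Conversely, let $\sigma h_n\ge0$. Write $jf=(a_1,\ldots,a_{2n-2})$ and $h_n(f)=a_{2n-1}-\Phi(jf)$, where $\Phi$ is the rational function in (\ref{pivot}). A subscript $\eta$ will denote convolution with a nonnegative mollifier of width $\eta$. On a compact neighbourhood $J_0$ of the given point, $jf$ (almost everywhere) and $jf_\eta$ (for small $\eta$) lie in a compact set on which $\eps_kH_k>0$ for $k<n$. On a compact neighbourhood of that set these inequalities persist, and $\Phi$ has a Lipschitz constant $C\ge1$ for the maximum norm. Put
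\[
e=\big|(\Phi(jf))_\eta-\Phi(jf_\eta)\big|+\eta .
\]
Then $e$ is positive and continuous, $e\to0$ in $L^1(J_0)$ as $\eta\to0$, and $\sigma h_n(f_\eta)\ge-e$.

Let $J\subset J_0$ be an open interval about the given point, of length $\ell\le1/(4C(2n-1)!)$, and let $\bar e$ be the mean of $e$ over $J$. Let $w$ solve
\[
w^{(2n-1)}=(2n-1)!\,\sigma(e+\bar e)
\]
with zero initial data at the left end of $J$. On $J$, the function $w$ and its first $2n-2$ derivatives are bounded by $2(2n-1)!\,\ell\bar e\le\bar e/(2C)$. For small $\eta$ the function $f_\eta+w$ therefore satisfies $\eps_kH_k>0$ for $k<n$, and
\[
\sigma h_n(f_\eta+w)\ge-e+(e+\bar e)-\bar e/2>0 .
\]
By Proposition \ref{local} it satisfies $\sigma\eps_{n-1}D_n>0$ at distinct points of $J$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Propositions \ref{rolle} and \ref{strict} (with $m=2$) we have (i) $\Rightarrow S_n\Rightarrow$ (iii), and clearly (iii) $\Rightarrow$ (i). By Proposition \ref{local} these conditions are also equivalent to (ii).

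Assume $S_n$. Proposition \ref{smooth} gives the smoothness in (iv), and Proposition \ref{strict} with $m=2n-2$ gives $\eps_kH_k>0$ for $k<n$. By Proposition \ref{dist}, $\eps_{n-1}\eps_nh_n$ is a nonnegative distribution, hence a measure. If it vanished on a subinterval, that proposition with both signs $\sigma$ would give $D_n=0$ on a smaller one. So (iv) holds, and $\sigma_k=\eps_{k-1}\eps_k$.

Assume (iv), and put $\eps_k=\sigma_1\cdots\sigma_k$. Proposition \ref{local} gives $S_{n-1}$. By Proposition \ref{dist}, each point lies in an open interval $J$ on which $E_n\ge0$. Suppose $E_n$ vanishes at points $z_1<\cdots<z_{2n}$ of $J$. By (\ref{key}), a zero of $E_n$ remains a zero if either of two entries is replaced by a new point between them. Given $y_1<\cdots<y_{2n}$ in $(z_1,z_2)$, we can thus replace $z_i$ by $y_i$ for $i=2,\ldots,2n$, and then $z_1$ by $y_1$. So $D_n=0$ on $(z_1,z_2)$. By Proposition \ref{dist}, $h_n=0$ there, contrary to (iv). Hence $S_n$ holds on each $J$, and so on $I$.

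For the eigenvalues we use the argument of Gantmacher and Krein, as in \cite{bfj}. By Proposition \ref{strict}, the exterior power $\eps_k\wedge^kL_f$ has positive entries for $k\le n$. Perron's theorem gives $\eps_k\lambda_1\cdots\lambda_k>|\lambda_1\cdots\lambda_{k-1}\lambda_{k+1}|$. Hence $\sigma_k\lambda_k>|\lambda_{k+1}|$, and the case $N=n$ gives the inertia.
\end{proof}

The conditions on the lower orders in (iv) cannot be omitted. For $f(t)=\sin t$ we have $H_2=-\frac16\cos^2t-\frac14\sin^2t<0$, but $L_f(\pi/2,5\pi/2)=0$. Nor can they be replaced by weak inequalities. For $f(t)=t^3$ on $\mathbb R$ we have $H_1\ge0$ and $H_2\le0$, but $L_f(-1,1)$ is positive definite. All $2^n$ sign sequences occur on short intervals, since (\ref{pivot}) lets us prescribe the pivots of a polynomial at a point.

\begin{proof}[Proof of Corollary \ref{prod}]
The case $n=1$ is clear. For a power series $\phi=1+e_1x+e_2x^2+\cdots$ and a partition $\mu$ with conjugate $\mu'$, let $s_\mu(\phi)=\det[e_{\mu_i'-i+j}]$ be the Schur function. Reversing the rows of $M_k$ gives
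\begin{equation}\label{schur}
H_k(t)=(-1)^{k(k-1)/2}f(t)^k\,s_{(k^k)}(\phi),\qquad \phi(x)=f(t+x)/f(t).
\end{equation}
We use two facts from \cite[I.3, I.5, I.9]{mac}. The first is the hook-content formula
\begin{equation}\label{hook}
s_\mu\big((1+yx)^r\big)=y^{|\mu|}\prod_{(i,j)\in\mu}\frac{r+j-i}{\operatorname{hook}(i,j)} .
\end{equation}
The second is that $s_\mu(\phi\psi)$ is a combination, with nonnegative coefficients, of the products $s_\kappa(\phi)s_\nu(\psi)$ with $\kappa,\nu\subset\mu$, one term being $s_\mu(\phi)$.

For $y>0$ and $\mu\subset(n^n)$ the number (\ref{hook}) is positive if $r>n-1$, and nonnegative if $r$ is a positive integer. So the Schur function in (\ref{schur}) is positive for $k\le n$. Theorem \ref{A} applies with $\sigma_k=(-1)^{k-1}$.
\end{proof}

For $f(t)=t^r$, (\ref{schur}) and (\ref{hook}) give
\[
H_k(t)=(-1)^{k(k-1)/2}\,t^{k(r-k)}\prod_{i,j=1}^k\frac{r+j-i}{i+j-1},
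\]
so the pivots have the signs (\ref{bfj}). If $r<n$ is an integer, then $L_r$ has rank at most $r$, and we apply Theorem \ref{A} with $r$ in place of $n$ (the case $r=1$ is trivial). This recovers all parts of the main theorem of \cite{bfj}.

\medskip
We come to Theorem \ref{B}. We count zeros in a sector by combining the argument principle with Descartes' rule, a method that goes back to Obreschkoff and Schoenberg \cite{sch}.

\begin{proposition}\label{count}
Let $F(x)=\sum_{j=1}^Nc_jx^{r_j}$, where $r_1<\cdots<r_N$ and the $c_j$ are real and nonzero. Let $0<\beta<\pi$, and suppose $F$ has no zero with argument $\beta$. Put $g_j=r_{j+1}-r_j$, and let $\varphi_j\in[0,\pi]$ be the angle between $c_j$ and $c_{j+1}e^{ig_j\beta}$. Then the number $\nu$ of zeros of $F$ in $\Sigma_\beta$, counted with multiplicity, satisfies
\[
\pi\nu\le\sum_{j=1}^{N-1}(g_j\beta+\varphi_j).
\]
\end{proposition}

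\begin{proof}
Let $\delta$ be the increment of $\arg F(se^{i\beta})$ as $s$ runs from $0$ to $\infty$. The argument principle gives $\pi\nu=(r_N-r_1)\beta-\delta$. Let $m(\psi)$ be the number of positive zeros of
\[
\im\big(e^{-i\psi}F(se^{i\beta})\big)=\sum_jc_j\sin(r_j\beta-\psi)\,s^{r_j}.
\]
The argument takes all values in an open interval of length $|\delta|$, so $|\delta|\le\int_0^\pi m(\psi)\,d\psi$. By Descartes' rule \cite[V.77]{ps}, for almost every $\psi$ the number $m(\psi)$ is at most the number of sign changes in the coefficients on the right. Those with indices $j$ and $j+1$ have opposite signs for a set of $\psi\in(0,\pi)$ of measure $\varphi_j$.
\end{proof}

The contribution $g_j\beta+\varphi_j$ of a gap is given by this table:
\begin{equation}\label{table}
\begin{array}{c|cc}
 & c_jc_{j+1}<0 & c_jc_{j+1}>0\\ \hline
g_j\beta\le\pi & \pi & 2g_j\beta\\
\pi\le g_j\beta\le2\pi & 2g_j\beta-\pi & 2\pi
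\end{array}
\end{equation}
To bound the number of zeros of an arbitrary real $F\ne0$ in $\Sigma_\theta$, we replace its vanishing coefficients by small numbers {\it of any signs we choose}, and take a suitable $\beta<\theta$ close to $\theta$. By Rouch\'e's theorem no zeros are lost.

For a list $\Lambda$ of exponents $r_1<\cdots<r_N$, let $V_\Lambda$ be the determinant (\ref{V}) of the functions $x^{r_j}$. Call a tuple {\it paired} if it has the form $(z_1,\bar z_1,z_2,\bar z_2,\ldots)$. On paired tuples $V_\Lambda$ is real, and translating $\Lambda$ multiplies it by a positive factor. In particular it is positive if all gaps of $\Lambda$ equal $1$. The space of combinations of the $x^{r_j}$ vanishing on a paired tuple has a basis with real coefficients.

We need the behaviour of $V_\Lambda$ when the nodes separate. Let $Z=(T_1Z_1,\ldots,T_sZ_s)$, where $T_i>0$, $T_{i+1}/T_i\to\infty$, and the paired tuples $Z_i$ converge to tuples $Z_i^*$ in $\Sigma_\pi$. Cut $\Lambda$ into consecutive blocks $\Lambda_i$ with the lengths of the $Z_i$. Then for suitable positive factors $\kappa$,
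\begin{equation}\label{split}
\kappa V_\Lambda(Z)\longrightarrow\prod_{i=1}^sV_{\Lambda_i}(Z_i^*).
\end{equation}
To see this, take divided differences only within each $Z_i$. Since the tuples are paired, the resulting determinant is a positive multiple of $V_\Lambda(Z)$. In its $i$th block of rows, the $j$th column is $T_i^{r_j}$ times a convergent vector. In the Laplace expansion along these blocks, the monomial in the $T_i$ belonging to the partition $(\Lambda_1,\ldots,\Lambda_s)$ dominates all the others. Dividing by it gives (\ref{split}).

The next proposition accounts for the wider sector when $n$ is even. A similar effect of parity is known for Hankel determinants of oscillatory exponential weights \cite{cdhi}.

\begin{proposition}\label{even}
Let $g>2$ and $\theta=\min(\pi/2,\,2\pi/(g+1))$. Let $l,m$ be positive even integers, $\rho=l-1+g$, and
\[
\Lambda=(0,1,\ldots,l-1,\ \rho,\rho+1,\ldots,\rho+m-1).
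\]
Then $V_\Lambda$ does not vanish at any paired tuple in $\Sigma_\theta$.
\end{proposition}

\begin{proof}
Put $N=l+m$. The real combinations of these powers have the form $F=P+x^\rho Q$, with $\deg P<l$ and $\deg Q<m$.

{\it Step 1. If $F\ne0$ has at least $N$ zeros in $\Sigma_\theta$, then it has exactly $N$, and $P(0)Q(0)<0$.} Apply (\ref{table}) with $2\beta<\pi<g\beta$ and $(g+1)\beta<2\pi$. There are three cases.

If the coefficients change sign at all gaps, then $\pi\nu\le(N-3)\pi+2g\beta<(N+1)\pi$. Also $\nu$ has the parity of the number of positive zeros, which is that of $N-1$. So $\nu<N$.

If they change sign at the long gap but not at some unit gap, then $\pi\nu\le(N-4)\pi+2(g+1)\beta<N\pi$.

If they do not change sign at the long gap, then $\nu\le N$, and equality requires a sign change at every unit gap.

So this last pattern is forced. No coefficient of $F$ can vanish, as we could then choose its sign to violate the pattern. Since $l$ is even, $P(0)Q(0)<0$.

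{\it Step 2. An extremal zero.} Suppose the proposition fails for the given $g$, and choose $l,m$ for which it fails with $N$ least. Let $\alpha<\theta$ be the infimum of $\max_i|\arg z_i|$ over the paired zeros of $V_\Lambda$. Order the entries of a minimising sequence by modulus. Along a subsequence the arguments converge, and the ratios of consecutive moduli converge in $[1,\infty]$. The sequence then has the form considered in (\ref{split}), and so $V_{\Lambda_i}(Z_i^*)=0$ for some $i$. This block $\Lambda_i$ must contain the long gap, and it has an even number of exponents on each side of it. By the minimality of $N$ we have $s=1$. Thus the infimum is attained at a paired tuple $Z$. By Descartes' rule, $\alpha>0$.

Let $F=P+x^\rho Q\ne0$ be real and vanish on $Z$. By Step 1, $Z$ lists all zeros of $F$ in $\Sigma_\theta$ with their multiplicities. Hence $F$ does not change sign on $(0,\infty)$. Also $F$ is unique up to a scalar, for otherwise we could impose one more positive zero. Put
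\[
\omega=\prod_{z\in Z}(x-z),\qquad u=F/\omega,
\]
\[
R=x^{1-\rho}(PF'-P'F)=\rho PQ+x(PQ'-P'Q).
\]
Then $R$ is a real polynomial of degree at most $N-2$, and $R(0)<0$. Let $\zeta$ run over the distinct entries of $Z$, with multiplicities $\mu_\zeta$. Since $F'/\omega=u'+u\omega'/\omega$ and $P(\zeta)=-\zeta^\rho Q(\zeta)$, we have
\begin{equation}\label{pf}
\frac{R(x)}{\omega(x)}=\sum_\zeta\frac{\gamma_\zeta}{x-\zeta},\qquad \gamma_\zeta=-\mu_\zeta\,\zeta\,Q(\zeta)u(\zeta).
\end{equation}

{\it Step 3. We have $R\le0$ on the real line.} Relabel $Z$ as $(z_1,\ldots,z_N)$, and let $A$ be the first matrix in (\ref{V}). It has rank $N-1$, and the coefficient vector $c$ of $F$ spans its kernel. Put $y_i=Q[z_i,\ldots,z_N]$. Then $y\ne0$, and Leibniz's rule gives $\sum_iy_i\,\phi[z_1,\ldots,z_i]=(\phi Q)[Z]$. This is zero for $\phi=x^j$, $j<l$, because $\deg(x^jQ)\le N-2$. It is zero for $\phi=x^{\rho+j}$, $j<m$, because then $\phi Q=x^jF-x^jP$. So $y^TA=0$, and the adjugate of $A$ is $Ccy^T$ with $C\ne0$. All the numbers $F[z_1,\ldots,z_i]$ vanish, so at $Z$ we get
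\[
\frac{\partial V_\Lambda}{\partial z_k}=C\,y^T\frac{\partial A}{\partial z_k}c=C\frac{\partial}{\partial z_k}(FQ)[Z]=C\,(FQ)[Z,z_k]=C\,Q(z_k)u(z_k).
\]

Now move each $\zeta$ to $\zeta e^{\tau_\zeta}$, where $\tau_{\bar\zeta}=\overline{\tau_\zeta}$. The tuple stays paired and $V_\Lambda$ stays real. Its differential at $\tau=0$ is a nonzero multiple of the real linear form $\sum_\zeta\gamma_\zeta\tau_\zeta$. This form is not zero, since $R\ne0$. Consider the open convex cone of those $\tau$ for which $\im\tau_\zeta<0$ whenever $\arg\zeta=\alpha$. If the form had a zero in this cone, the implicit function theorem would give a paired zero of $V_\Lambda$ in $\Sigma_\alpha$. So it has one sign on the cone. It follows that $\gamma_\zeta=0$ when $|\arg\zeta|<\alpha$, and that $\gamma_\zeta=id_\zeta$ when $\arg\zeta=\alpha$, where the $d_\zeta$ are all nonnegative or all nonpositive. For real $x$, (\ref{pf}) now reads
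\[
R(x)=-2\,\omega(x)\sum_{\arg\zeta=\alpha}\frac{d_\zeta\im\zeta}{|x-\zeta|^2}.
\]
Since $\omega\ge0$ and $R(0)<0$, we get $R\le0$.

{\it Step 4. The contradiction.} The function $F/P=1+x^\rho Q/P$ has derivative $x^{\rho-1}R/P^2$. It therefore decreases strictly from $1$ to $-\infty$ between $0$ and its first positive pole. If there is no such pole, it does so on $(0,\infty)$, because $\rho>\deg P$. So it changes sign at a zero $x_0>0$. As $F$ does not change sign, $P(x_0)=0$, and hence $F(x_0)=Q(x_0)=0$. Then $F/(x-x_0)$ has $N-1$ zeros in $\Sigma_\theta$, while its exponents have $N-4$ unit gaps and one gap $g+1$. Proposition \ref{count} gives
\[
(N-1)\pi\le(N-4)\pi+(g+1)\beta+\pi<(N-1)\pi ,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(i) Suppose first that $r<n$ is an integer. As in \cite{bfj}, the matrix (\ref{pick}) equals $BJB^*$, where $B=[z_i^{j-1}]$ is $n\times r$ of rank $r$, and $J$ is the $r\times r$ matrix with ones on the antidiagonal and zeros elsewhere. So its inertia does not depend on the nodes.

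In all other cases the $2n$ exponents
\begin{equation}\label{exps}
0,1,\ldots,n-1,\qquad r,r+1,\ldots,r+n-1
\end{equation}
are distinct. Let $\Lambda$ be their increasing arrangement. By (\ref{D}) and (\ref{DV}), the determinant of (\ref{pick}) is, up to a fixed sign,
\[
|\Delta(z_1,\ldots,z_n)|^2\,V_\Lambda(z_1,\bar z_1,\ldots,z_n,\bar z_n).
\]
The set of $n$-tuples of distinct points of $\Sigma_\theta$ is connected and contains the positive tuples. So it suffices to show that this determinant is never zero.

All gaps of $\Lambda$ are at most $1$, except possibly one equal to $g=r-n+1$. For $\beta<\pi/\max(2,g)$, table (\ref{table}) shows that each gap of length at most $1$ contributes at most $\pi$, and the exceptional one less than $2\pi$. So a nonzero real combination of these powers has fewer than $2n$ zeros in $\Sigma_{\pi/\max(2,g)}$. This settles odd $n$, and even $n$ with $g\le2$. For even $n$ and $g>2$ use Proposition \ref{even} with $l=m=n$.

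(ii) We show that the determinant of (\ref{pick}) takes both signs in every wider sector. For $n=1$ and the node $e^{it}$ it equals $\sin rt/\sin t$, which changes sign at $t=\pi/r$. For $n=2$ and the nodes $1,e^{it}$ it equals
\[
\frac{r\sin rt}{\sin t}-\frac{\sin^2(rt/2)}{\sin^2(t/2)},
\]
which changes sign at $t=2\pi/r$. In general write $n=n_0+2k$ with $n_0\in\{1,2\}$. To $n_0$ nodes of the kind just used add the nodes $j/T$ and $jT$, $1\le j\le k$, and let $T\to\infty$. In (\ref{split}) the two outer factors are positive. The middle block of exponents is a translate of (\ref{exps}) for the pair $(n_0,r-2k)$. This pair has the same angle $\theta$ as $(n,r)$, so the middle factor takes both signs.
\end{proof}

For Theorem \ref{C} we exchange the roles of nodes and exponents. We use a theorem of P\'olya and Szeg\H{o} \cite[III.206.2]{ps}. Let $t_1<\cdots<t_n$ be real, and let $P_i$ be complex polynomials of degree less than $m_i$, not all zero. Then the number of zeros of $\sum_iP_i(w)e^{t_iw}$ in a closed horizontal strip of height $h$ is at most
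\begin{equation}\label{PS}
m_1+\cdots+m_n-1+\frac{h(t_n-t_1)}{2\pi}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
By (\ref{DV}), $L_z$ is singular exactly when the $2n\times2n$ matrix with rows $(p_i^w)$ and $(wp_i^w)$ is singular, where $w$ runs over the list (\ref{exps}) with $z$ in place of $r$. If $z\in\{0,\pm1,\ldots,\pm(n-1)\}$, two columns coincide. Otherwise a linear relation between the rows gives a nonzero function $\sum_i(\alpha_i+\beta_iw)p_i^w$ with $2n$ distinct zeros in a strip of height $|\im z|$. By (\ref{PS}) this forces $|\im z|\log(p_n/p_1)\ge2\pi$.

For sharpness, fix $p_1,\ldots,p_{n-1}$ and let $p_n=T\to\infty$. Put $z=1+\delta$ with $\delta=w/\log T$, where now $|w-2\pi i|\le1$. The last diagonal entry of $L_z$ is $ze^w$, and the other entries of the last row and column are $e^w+O(1/T)$. The Schur complement of the last diagonal entry is therefore
\[
(1-e^w/z)E+\delta K+O(\delta^2).
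\]
Here $E$ is the matrix of ones of order $n-1$, and $K$ is the Loewner matrix of $t\log t$ at $p_1,\ldots,p_{n-1}$. For real $x$ with $\sum x_i=0$ we have
\[
\langle x,Kx\rangle=-\int_0^\infty s\Big(\sum_i\frac{x_i}{p_i+s}\Big)^2ds .
\]
So the compression $K_0$ of $K$ to the kernel of $E$ is nonsingular (for $n=2$ read $\det K_0=1$). Hence, uniformly in $w$,
\[
\delta^{2-n}\det L_z\longrightarrow(n-1)\det K_0\cdot e^w(1-e^w).
\]
By Hurwitz's theorem, $\det L_z$ has zeros with $w\to2\pi i$. They are not real, and for them $|\im z|\log(p_n/p_1)\to2\pi$.
\end{proof}

Three questions are left open by these results.

\begin{enumerate}
\item For the values of $r$ not covered by Theorem \ref{B}(ii), the inertia is constant on the whole right half-plane. How much further can the sector be opened?

\item Theorem \ref{C} does not locate the zeros of $\det L_z$ outside the strip. For given $n$, which complex $z$ make $L_z$ nonsingular for every choice of positive nodes?

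\item By Loewner's theorem, the functions that satisfy Theorem \ref{A} for every $n$ with all $\sigma_k=1$ are the nonrational Pick functions analytic and real on $I$. Is there a similar global description for other sign sequences, such as $\sigma_k=(-1)^{k-1}$? Compare \cite{dy}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{bfj} R. Bhatia, S. Friedland and T. Jain, {\it Inertia of Loewner matrices}, Indiana Univ. Math. J., 65 (2016) 1251--1261.

\bibitem{bh} R. Bhatia and J. A. Holbrook, {\it Fr\'echet derivatives of the power function}, Indiana Univ. Math. J., 49 (2000) 1155--1173.

\bibitem{bj} R. Bhatia and T. Jain, {\it Inertia of Kwong matrices}, J. Spectr. Theory, 14 (2024) 245--254.

\bibitem{bs} R. Bhatia and T. Sano, {\it Loewner matrices and operator convexity}, Math. Ann., 344 (2009) 703--716.

\bibitem{cdhi} A. F. Celsus, A. Dea\~no, D. Huybrechs and A. Iserles, {\it The kissing polynomials and their Hankel determinants}, Trans. Math. Appl., 6 (2022).

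\bibitem{dy} S. A. Denisov and M. L. Yattselev, {\it On AAA approximants on an interval to Nevanlinna-Pick functions and P\'olya frequency series}, arXiv:2608.24611.

\bibitem{dlh} T. H. Dinh, C. T. Le and M. T. Ho, {\it From Powers--St\o rmer to L\"owner inertia: weighted trace functionals and orthogonal perturbations}, arXiv:2611.23814.

\bibitem{dob} O. Dobsch, {\it Matrixfunktionen beschr\"ankter Schwankung}, Math. Z., 43 (1938) 353--388.

\bibitem{don} W. F. Donoghue, {\it Monotone Matrix Functions and Analytic Continuation}, Springer, 1974.

\bibitem{he} O. Hein\"avaara, {\it Local characterizations for the matrix monotonicity and convexity of fixed order}, Proc. Amer. Math. Soc., 146 (2018) 3791--3799.

\bibitem{ka} S. Karlin, {\it Total Positivity}, Stanford University Press, 1968.

\bibitem{ks} O. Kozlovski and D. Sands, {\it Higher order Schwarzian derivatives in interval dynamics}, Fund. Math., 206 (2009) 217--239.

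\bibitem{lo} K. L\"owner, {\it \"Uber monotone Matrixfunktionen}, Math. Z., 38 (1934) 177--216.

\bibitem{mac} I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, Second edition, Oxford Univ. Press, 1995.

\bibitem{ps} G. P\'olya and G. Szeg\H{o}, {\it Problems and Theorems in Analysis}, Volumes I and II, Springer, 1972 and 1976.

\bibitem{st} T. Sano and K. Takeuchi, {\it Inertia of Kraus matrices}, J. Spectr. Theory, 12 (2022) 1443--1457.

\bibitem{sch} I. J. Schoenberg, {\it Extensions of theorems of Descartes and Laguerre to the complex domain}, Duke Math. J., 2 (1936) 84--94.

\end{thebibliography}
\end{document}
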